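\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\begin{document}

\title[A short proof of Ces\`aro attraction]{A short proof of Ces\`aro
attraction for chaotic maps from game theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicative weights learning in a two-agent congestion game leads to
the interval maps $f(x)=x/(x+(1-x)\exp(a(x-b)))$. Chotibut, Falniowski,
Misiurewicz and Piliouras proved that
\[
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f^k(x)=b
\]
for all $x\in(0,1)$, even when $f$ is chaotic. We derive this theorem,
with an explicit error bound, from a known telescoping identity and the
inequality $|s-t|\le\max(|s|,|t|)$ for numbers of the same sign. The
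absorbing interval constructed in earlier proofs is not needed. The same
tools give short proofs of their theorems on period 3 and on convergence
off the diagonal.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We consider the \emph{congestion game} studied in~\cite{CFMP}. Two
agents choose between two strategies, and they take the first one with
probabilities $x$ and $y$, respectively. The cost of a strategy is the
number of its users, multiplied by $\alpha>0$ for the first strategy and
by $\beta>0$ for the second. For the first agent the two expected costs
are therefore
\begin{equation}\label{cost}
\alpha(1+y)\qquad\text{and}\qquad\beta(2-y).
\end{equation}
For the second agent, $y$ is replaced by $x$.

\subsection{Multiplicative Weights Update}

The agents play repeatedly and learn by the \emph{multiplicative weights
update}~\cite{AHK} with a rate $\eps\in(0,1)$. After each round they
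multiply the probability of each strategy by $(1-\eps)^c$, where $c$ is
its expected cost, and normalize.

The main theorem of Chotibut, Falniowski, Misiurewicz and
Piliouras~\cite[Theorem~3.4]{CFMP} concerns agents who start from the
same interior mixed strategy. It says that the time averages of their
play converge to the mixed Nash equilibrium, whatever the learning rate.
Its proof, and the later proof for more general learning rules
in~\cite{FoReL}, begin with a lemma that constructs a compact invariant
subinterval of $(0,1)$ and shows that every interior trajectory enters
it. We will prove the theorem without such a lemma, using no
derivatives, compactness or continuity. We will then apply the same
tools to two other results of~\cite{CFMP}: chaos for unequal costs, and
convergence to a pure equilibrium for unequal initial strategies.

\section{Dynamical model}\label{s:model}

Put
\[
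a=(\alpha+\beta)\ln\frac1{1-\eps},\qquad
b=\frac{2\beta-\alpha}{\alpha+\beta}.
\]
The costs~\eqref{cost} differ by $(\alpha+\beta)(y-b)$, so one round of
learning is the map of $[0,1]^2$ given by
\[
F_{a,b}(x,y)=\big(T(x,y),T(y,x)\big),\qquad
T(x,y)=\frac{x}{x+(1-x)\exp(a(y-b))}.
\]
On the diagonal it reduces to the map $f_{a,b}(x)=T(x,x)$ of $[0,1]$. As
in~\cite{CFMP}, we assume throughout that $a>0$ and $b\in(0,1)$.

We will measure the position of a point $x\in(0,1)$ by
\[
L(x)=\frac1a\left(\ln\frac{x}{1-x}-\ln\frac{b}{1-b}\right).
\]
The function $L$ is an increasing bijection from $(0,1)$ to $\mathbb R$,
and $L(b)=0$. If $x\in(0,1)$, then $T=T(x,y)$ belongs to $(0,1)$ and
$\frac{T}{1-T}=\frac{x}{1-x}\exp(-a(y-b))$. Taking logarithms gives
\begin{equation}\label{step}
L(T(x,y))=L(x)-(y-b).
\end{equation}

This change of variable is well known. Up to an additive constant, it is
the one used in~\cite{rot} to conjugate $f_{a,b}$ to a map of Eirola,
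Osipov and S\"oderbacka~\cite{EOS}; see also~\cite{FoReL,KZC}. We have
chosen the constant so that $L(x)$ and $x-b$ always have the same sign.

\section{On the diagonal}\label{s:1d}

\subsection{Average behavior}

We can prove the main theorem at once.

\begin{theorem}\label{t:Cesaro}
Let $a>0$ and $b,x\in(0,1)$, and put $M=\max(|L(x)|,1)$. Then for all
$n\ge1$
\[
\left|\frac1n\sum_{k=0}^{n-1}f_{a,b}^k(x)-b\right|\le\frac{2M}{n}.
\]
In particular, the time averages of the trajectory of $x$ converge
to~$b$.
\end{theorem}

\begin{proof}
Write $x_n=f_{a,b}^n(x)$. By~\eqref{step},
$L(x_{n+1})=L(x_n)-(x_n-b)$. The numbers $L(x_n)$ and $x_n-b$ have the
same sign, and
\begin{equation}\label{sign}
|s-t|\le\max(|s|,|t|)\qquad\text{whenever }st\ge0.
\end{equation}
Hence $|L(x_{n+1})|\le\max(|L(x_n)|,1)$, and by induction
$|L(x_n)|\le M$ for all $n$. Therefore the sum
\begin{equation}\label{sum}
\sum_{k=0}^{n-1}(x_k-b)=L(x_0)-L(x_n)
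\end{equation}
has modulus at most $2M$. Now divide by $n$.
\end{proof}

The identity~\eqref{sum} appears in various forms
in~\cite{CFMP,FoReL,KZC}. The simplification lies in the bound on
$L(x_n)$. In~\cite[Lemma~3.1]{CFMP} boundedness comes from an absorbing
interval, obtained from the repulsion at the endpoints and compactness.
In~\cite[Section~3]{FoReL} such an interval is obtained from compactness
and an argument with $\omega$-limit sets. In the general statement
of~\cite[Section~6]{KZC}, boundedness (or sublinear growth) is a
hypothesis. Here it is the single inequality~\eqref{sign}. Two related
ideas should be credited. For large $a$, the conjugate map is studied
in~\cite{rot} on the explicit invariant interval $[b-1,b]$. Also,
bounding an accumulated error by induction, because each correction
opposes it, is the classical stability argument for first-order
sigma-delta quantization (see~\cite{DD}).

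The proof works unchanged if $\ln\frac{x}{1-x}$ is replaced by any
increasing bijection $\Phi\colon(0,1)\to\mathbb R$, and $f_{a,b}$ by
$x\mapsto\Phi^{-1}(\Phi(x)-a(x-b))$. Thus it also gives the Ces\`aro
theorem of~\cite[Section~4]{FoReL}.

\begin{corollary}\label{c:mass}
If $\mu$ is an $f_{a,b}$-invariant Borel probability measure with
$\mu((0,1))=1$, then $\int x\,d\mu=b$. In particular, all periodic
orbits in $(0,1)$ have center of mass~$b$.
\end{corollary}

\begin{proof}
By invariance, $\int x\,d\mu=\int\frac1n\sum_{k=0}^{n-1}f_{a,b}^k\,d\mu$
for every $n$. By Theorem~\ref{t:Cesaro} and bounded convergence, the
right-hand side tends to $b$.
\end{proof}

\subsection{Asymmetric case}

Identity~\eqref{sum} also detects periodic points: a point of $(0,1)$
returns after $n$ steps exactly when the first $n$ terms of its
trajectory add up to $nb$. This gives a direct proof
of~\cite[Theorem~3.11]{CFMP}.

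\begin{theorem}\label{t:per3}
For each $b\in(0,1)$ with $b\ne1/2$ there is $a_b$ such that $f_{a,b}$
has a point of period $3$ for all $a>a_b$.
\end{theorem}

\begin{proof}
Since $1-f_{a,b}(x)=f_{a,1-b}(1-x)$, we may assume that $b<1/2$. Fix $p$
with $\max(0,3b-1)<p<b$. As $a\to\infty$ we have $f_{a,b}(p)\to1$, so
$p+f_{a,b}(p)>3b$ for all $a$ larger than some $a_b$. For such $a$, the
continuous function $x+f_{a,b}(x)+f_{a,b}^2(x)$ vanishes at $0$ and
exceeds $3b$ at $p$. Hence it equals $3b$ at some $z\in(0,p)$.
By~\eqref{sum} with $n=3$ we get $f_{a,b}^3(z)=z$. Since $z\ne b$, the
same identity with $n=1$ gives $f_{a,b}(z)\ne z$.
\end{proof}

The choice of $p$ is taken from~\cite{CFMP}, where the proof ends with
an appeal to the criterion of~\cite{LMPY}. Above, the intermediate value
theorem takes the place of that criterion.

Li and Yorke~\cite{LY} showed that a continuous map $f$ of a compact
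interval with a point of period 3 has points of every period and is
\emph{Li-Yorke chaotic}. The latter means that there is an uncountable
set in which any two distinct points $x,y$ satisfy
\[
\liminf_{n\to\infty}|f^n(x)-f^n(y)|=0<
\limsup_{n\to\infty}|f^n(x)-f^n(y)|.
\]
So we recover~\cite[Corollary~3.12]{CFMP}.

\begin{corollary}\label{c:chaos}
If $b\ne1/2$ and $a>a_b$, then $f_{a,b}$ is Li-Yorke chaotic and has
points of every period.
\end{corollary}

\section{Off the diagonal}\label{s:2d}

Now let the agents start from different mixed strategies. The following
theorem is the main two-dimensional result of~\cite{CFMP} (Theorem~4.6
and Corollary~4.7 there). Inequality~\eqref{sign} shortens its proof as
well.

\begin{theorem}\label{t:conv}
Let $(x,y)\in[0,1]^2$. The $F_{a,b}$-trajectory of $(x,y)$ tends to
$(1,0)$ if $x>y$, and to $(0,1)$ if $x<y$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $x>y$. Write
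$(x_n,y_n)=F_{a,b}^n(x,y)$. Suppose first that $0<y<x<1$, and put
$u_n=L(x_n)$, $v_n=L(y_n)$. By~\eqref{step},
\begin{equation}\label{uv}
u_{n+1}=u_n-(y_n-b),\qquad v_{n+1}=v_n-(x_n-b),
\end{equation}
and hence
\begin{equation}\label{gap}
u_{n+1}-v_{n+1}=(u_n-v_n)+(x_n-y_n).
\end{equation}
By induction, $x_n>y_n$ and $u_n-v_n\ge u_0-v_0>0$ for all $n$.

We claim that $y_m<b<x_m$ for some $m$. If not, then
$(x_n-b)(y_n-b)\ge0$ for all $n$, so~\eqref{sign} applies to both
differences in~\eqref{uv}. Thus $|u_n|$ and $|v_n|$ never exceed
$M=\max(|u_0|,|v_0|,1)$. On the compact interval $L^{-1}([-M,M])$ the
function $L$ has a Lipschitz constant $K$, so
$x_n-y_n\ge(u_0-v_0)/K$ for all $n$. Then~\eqref{gap} gives
$u_n-v_n\to\infty$, although $u_n-v_n\le2M$. This proves the claim.

By~\eqref{uv} and induction, from time $m$ on $x_n$ increases and $y_n$
decreases. So at each step $u_n$ gains at least $b-y_m>0$, and $v_n$
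loses at least $x_m-b>0$. Therefore $u_n\to\infty$ and $v_n\to-\infty$,
that is, $(x_n,y_n)\to(1,0)$.

It remains to consider the boundary. If $0=y<x<1$, then $y_n=0$ and
$L(x_n)=L(x)+nb$ by~\eqref{step}. If $0<y<x=1$, then $x_n=1$ and
$L(y_n)=L(y)-n(1-b)$. In both cases the limit is $(1,0)$. The point
$(1,0)$ itself is fixed.
\end{proof}

The plan of waiting until $b$ separates the two agents, and the use of
the sums of $x_n-y_n$, come from~\cite{CFMP}. That proof also needs a
family of trapping regions and an estimate of the transverse derivative
of the iterates along the diagonal. These are replaced here
by~\eqref{sign} and~\eqref{gap}. Wang et al.~\cite{Wang} have since
proved convergence results for general symmetric $2\times2$ games. For
the present case they follow the odds of the two agents, and treat
separately the steps at which neither, one or both of them cross the
equilibrium. Inequality~\eqref{sign} holds whether or not a crossing
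occurs, so we do not need this distinction.

\end{document}
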